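# Storage Rate Plus Retrieval Rate: The Asymptotic Capacity of Coded Private Information Retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $X$-secure, $T$-private information retrieval from $N$ servers, with storage rate $\rho$ and retrieval rate $R>0$. We prove that, as the number of files grows,
$$\rho+R\le 1-\frac{X+T-1}{N}.$$
The storage code may be nonlinear, randomized and joint across files, and the answers may be nonlinear. The bound is attained at $\rho=K/N$ for every integer $1\le K\le N-X-T$. We thereby prove the conjectured asymptotic capacity of retrieval from MDS-coded colluding servers, including the secure and Byzantine versions. For $X=0$ and $T=1$, new codes attain $R=1-\rho$ for every real $\rho$ with $\rho(1-\rho)\ge 1/N$. This determines the storage–download tradeoff on that interval. For linear schemes we determine the whole tradeoff.

## 1. Introduction

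The asymptotic capacity of secure private information retrieval (PIR) is known when storage is free. It is $1-(X+T)/N$ when every server may hold every file [2], and Jia and Jia [1] found it for every graph-based storage pattern. They close by asking how much storage efficient retrieval needs. We study the basic form of this question.

### 1.1 Model

All random variables take finitely many values. There are $M$ independent uniform files $W=(W_1,\dots,W_M)$ of equal, arbitrary size. Entropy is measured in units of one file, so $H(W_m)=1$.

Server $n\in[N]$ stores $S_n$, where $S=(S_1,\dots,S_N)$ has any joint law with $W$. To retrieve $W_\theta$, the user draws queries $Q^\theta=(Q_n^\theta)_n$ independently of $(W,S)$ and receives answers $A_n^\theta=f_n(Q_n^\theta,S_n)$. For $X\ge0$ and $T\ge1$ with $X+T\le N$, we require:

* **Security:** $S_{\mathcal X}$ is independent of $W$ whenever $|\mathcal X|=X$.
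* **Privacy:** the law of $Q^\theta_{\mathcal T}$ does not depend on $\theta$ whenever $|\mathcal T|=T$.

Put $D_n=H(A_n^\theta\mid Q_n^\theta)$, which does not depend on $\theta$. The storage cost, download cost and decoding loss are
$$\alpha=\frac1M\sum_nH(S_n),\qquad \beta=\sum_nD_n,\qquad \delta=\frac1M\sum_\theta H(W_\theta\mid Q^\theta,A^\theta).$$
The first two are lower bounds on the physical costs. By Fano's inequality, vanishing error probability gives $\delta\to0$. Randomized answers are also covered: appending the servers' coins to all queries preserves privacy and increases none of $\alpha,\beta,\delta$.

A pair of positive numbers $(\rho,R)$ is **achievable** if some sequence of schemes has
$$M\to\infty,\qquad \delta\to0,\qquad \limsup\alpha\le1/\rho,\qquad \limsup\beta\le1/R.$$

The storage is **$K$-MDS** if $S_n=(S_{n,1},\dots,S_{n,M})$, the files are encoded independently of one another, $H(S_{n,m})\le1/K$, and any $X+K$ shares $S_{n,m}$ of $W_m$ determine it.

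### 1.2 Previous results

**MDS storage.** For $X=0$, Banawan and Ulukus [3] found the capacity when $T=1$. Freij-Hollanti, Gnilke, Hollanti and Karpuk [4] achieved rate $1-(K+T-1)/N$. Tajeddine et al. [5] allowed $N_u$ unresponsive and $N_b$ Byzantine servers. Jia and Jafar [6] added security and achieved, for every $M$ and with zero error,
$$R_0=1-\frac{K+X+T+2N_b-1}{N-N_u}. \tag{1}$$
Here download is counted over the $N-N_u$ responding servers. Each of these rates was conjectured to be optimal as $M\to\infty$.

The finite-$M$ formula conjectured in [4] fails for $M=2$ [7, 8]. The asymptotic conjectures remained open. Matching converses were known in degenerate cases such as $K=1$ or $(X,T)=(0,1)$, and for linear schemes that are strongly linear or of full support-rank [9, 10]. For $(N,K,T,X)=(4,2,2,0)$ the conjectured limit is $1/4$, while the general upper bound of [7] tends to $5/14$.

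**Arbitrary storage, $X=0$, $T=1$.** Chan, Ho and Yamamoto [11] proved $\rho+R\le1$ within a particular class of linear schemes. The tradeoff is known for uncoded storage [12]. MDS codes on subsets of the servers achieve $(\rho,R)=(k/n,1-k/n)$ for $k<n\le N$, and one can space-share between these points [13]. For unrestricted codes, Tian [14] studied the two extreme points. Guo, Zhou and Tian [15] gave further bounds and a characterization within a factor of two. For finite $M$, joint encoding can beat separate MDS encoding [16].

### 1.3 New results

Write $N'=N-X-T+1$.

**Theorem 1 (all codes).** Every achievable pair satisfies
$$\rho+R\le \frac{N'}N,\qquad \max(\rho,R)\le\frac{N'-1}N. \tag{2}$$
Quantitatively, for every scheme, every $t\in[0,1]$ and every integer $1\le J\le M^{1/7}$,
$$1\le\frac{N'}N\big(t^2\alpha+(1-t)^2\beta\big)+\frac{6\beta+13}{J}+2J\delta. \tag{3}$$

The main assertion is the sum bound; the separate bound on $R$ is due to [2]. By (1), the sum bound is attained at $\rho=K/N$ for $K=1,\dots,N'-1$. At these storage rates MDS codes are therefore asymptotically optimal among all codes.

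**Theorem 2 (the MDS conjectures).** Suppose $N-N_u-2N_b\ge K+X+T$. Let $C_M$ be the supremum of the rates of zero-error schemes with $M$ files and $K$-MDS storage that tolerate $N_u$ unresponsive and $N_b$ Byzantine servers. Then
$$R_0\le C_M\le R_0+\frac{KT}{(N-N_u)M}.$$
In particular, $C_M\to R_0$, as conjectured in [4, 5, 6].

For the last two theorems let $X=0$, $T=1$ and $N\ge4$. A scheme is **linear** if the files are vectors over a finite field, the storage is a linear function of $W$, and each answer is linear for every fixed query. Define
$$\lambda^*=\frac{\lambda}{\lambda-1},\qquad \lambda_\pm=\frac{N\pm\sqrt{N^2-4N}}2,\qquad a_0=N,\quad a_{j+1}=N-\frac N{a_j}.$$
Then $a_j$ decreases to $\lambda_+$, $\lambda_+^*=\lambda_-$, and $a_{j+2}=N-a_j^*$. Put
$$\Sigma_N=[\lambda_-,\lambda_+]\cup\{a_j,\ a_j^*: j\ge0\}.$$

**Theorem 3 (exact tradeoff).** If $1/\rho\in\Sigma_N$, then $(\rho,1-\rho)$ is achievable by linear schemes. In particular, for every real $\rho$ with $\rho(1-\rho)\ge1/N$, the largest achievable retrieval rate over all schemes is exactly $1-\rho$.

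For example, five servers achieve $(\alpha,\beta)=(9/4,9/5)$. Space-sharing the MDS points gives $\beta=11/6$ at the same storage cost.

**Theorem 4 (all linear schemes).** A pair $(\rho,R)$ is achievable by linear schemes if and only if $(1/\rho,1/R)$ is coordinatewise at least some point of the convex hull of $\{(\lambda,\lambda^*):\lambda\in\Sigma_N\}$.

For $N\ge5$, the linear tradeoff is thus an arc of the hyperbola $(\alpha-1)(\beta-1)=1$, continued at each end by a polygonal line with infinitely many corners.

## 2. MDS storage: proof of Theorem 2

This case has a short direct proof. The lower bound is (1).

First take $N_u=N_b=0$. Choose disjoint sets of servers $\mathcal X,\mathcal T,\mathcal K$ of sizes $X,T-1,K$, and let $\mathcal Z$ be their union. We show that the answers from $\mathcal Z$ say almost nothing about the requested file.

By security and the MDS property, $H(S_{\mathcal K}\mid S_{\mathcal X})\ge M$. The $KM$ shares in $S_{\mathcal K}$ each have entropy at most $1/K$. They are therefore mutually independent given $S_{\mathcal X}$.

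For $n\in\mathcal K$, put $Y_n=S_{\mathcal X\cup(\mathcal K\setminus\{n\})}$. Then
$$
\begin{aligned}
I(W_\theta;A^\theta_{\mathcal Z}\mid Q^\theta)
&\le I(S_{\mathcal K,\theta};A^\theta_{\mathcal Z}\mid Q^\theta,S_{\mathcal X})\\
&\le\sum_{n\in\mathcal K}I(S_{n,\theta};A^\theta_{\mathcal Z}\mid Q^\theta,Y_n)\\
&=\sum_{n\in\mathcal K}I(S_{n,\theta};A^\theta_{\mathcal T\cup\{n\}}\mid Q^\theta_{\mathcal T\cup\{n\}},Y_n).
\end{aligned}
$$
The first step uses security and the MDS property. The second uses the chain rule and the independence just proved. The third holds because $(Q^\theta,Y_n)$ determines the omitted answers and the queries are independent of the storage.

Each final term involves only $T$ queries. By privacy, we may replace its superscripts $\theta$ by $1$. Since $S_{n,1},\dots,S_{n,M}$ are independent given $Y_n$,
$$\sum_\theta I(S_{n,\theta};A^1_{\mathcal T\cup\{n\}}\mid Q^1_{\mathcal T\cup\{n\}},Y_n)\le\sum_{j\in\mathcal T\cup\{n\}}D_j.$$
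Consequently,
$$1-\delta=\frac1M\sum_\theta I(W_\theta;A^\theta\mid Q^\theta)\le\sum_{j\notin\mathcal Z}D_j+\frac1M\sum_{n\in\mathcal K}\ \sum_{j\in\mathcal T\cup\{n\}}D_j.$$
Averaging over the choices of the three sets gives
$$1-\delta\le\frac\beta N\Big(N-K-X-T+1+\frac{KT}M\Big). \tag{4}$$

For faulty servers we use the usual minimum-distance argument. Put $N_0=N-N_u-2N_b$. Given the queries, the honest answers of any $N_0$ servers determine $W_\theta$. Otherwise two storage states with different values of $W_\theta$ give the same answers on these servers. Silence $N_u$ other servers, and let $N_b$ of the remaining servers answer according to each state. The user's view is then consistent with both states, contradicting zero error.

Apply (4) to the $N_0$ servers with the smallest $D_n$. Their average download is at most that of any $N-N_u$ servers. The rate is therefore at most
$$\frac{N_0-K-X-T+1+KT/M}{N-N_u}.\qquad\blacksquare$$

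## 3. An entropy inequality for arbitrary storage

The core of Theorem 1 is a statement about noncolluding servers with side information.

**Proposition 5.** Let $W=(W_1,\dots,W_M)$ and $U_0$ be random variables with $H(W_\theta)\le1$ for all $\theta$. Let $S_n$, $n\in\mathcal A$, be functions of $(W,U_0)$. For each $\theta$, let $Q^\theta$ be independent of $(W,U_0)$ and determine queries $Q_n^\theta$ whose individual laws do not depend on $\theta$. Let $A_n^\theta=f_n(Q_n^\theta,S_n)$ and $A^\theta=(A_n^\theta)_{n\in\mathcal A}$. Put
$$\ell=\frac{H(W\mid U_0)}M,\qquad s=\frac1M\sum_nH(S_n\mid U_0),$$
$$d=\sum_nH(A_n^\theta\mid Q_n^\theta,U_0),\qquad \varepsilon=\frac1M\sum_\theta H(W_\theta\mid Q^\theta,A^\theta,U_0).$$
Then, for $t\in[0,1]$ and integers $1\le J\le M^{1/7}$,
$$\ell\le t^2s+(1-t)^2d+\frac{5d+13}J+2J\varepsilon.$$

We will reveal the database in layers, from the most redundantly stored to the least. Roughly, a layer of code rate $p$ is charged $1/p$ per unit in storage and $1/(1-p)$ per unit in download. The layering is an entropic analogue of the Harder–Narasimhan filtration [17]. Lemma 6 uses conditional copies, as in Zhang and Yeung [18], and is modelled on the data-processing and tensorization properties of the hypercontractivity ribbon [19].

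### 3.1 Stable observations

An **observation** is a random variable $U$, jointly distributed with $W$, that determines $U_0$. It may use additional randomness. An observation $U'$ **refines** $U$ if it determines $U$. In the quantities below, $Q^\theta$ is always drawn afresh, independently of $W$ and of the observations involved.

Set $r=J^3$ and define
$$d(U)=\sum_nH(A_n^\theta\mid Q^\theta,U),\qquad \sigma(U)=\sum_nH(S_n\mid U)+r^2d(U).$$
The $n$th term of $d(U)$ depends on $Q^\theta$ only through the law of $Q_n^\theta$. Hence $d(U)$ does not depend on $\theta$. This is our only use of privacy. Both $d(U)$ and $\sigma(U)$ are nonincreasing under refinement, and $d(U)\le d$.

For $p\in[0,1]$, call $U$ **$p$-stable** if every random variable $V$ jointly distributed with $(W,U)$ satisfies
$$p\,[\sigma(U)-\sigma(U,V)]\le I(V;W\mid U)+1. \tag{5}$$
If $V$ violates (5), replacing $U$ by $(U,V)$ lowers $p\sigma(U)-H(W\mid U)$ by more than $1$. This potential is at least $-M$, so the replacements terminate. Thus every $U$ has a $p$-stable refinement $U'$ with
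$$I(U';W\mid U)\le p\,[\sigma(U)-\sigma(U')]. \tag{6}$$

The next lemma transfers stability from the storage to the answers, even after conditioning on the requested file.

**Lemma 6.** If $U$ is $p$-stable and $U'$ refines $U$, then for every $\theta$,
$$p\,[d(U)-d(U')]\le I(U';A^\theta\mid Q^\theta,U,W_\theta)+\frac{d+3}r.$$

*Proof.* Given $(W,U)$, draw $r$ independent triples $(Q^{(j)},A^{(j)},V^{(j)})$ as follows. Draw $Q^{(j)}$ with the law of $Q^\theta$, and let $A^{(j)}$ be its answers. Then draw $V^{(j)}$ from the conditional law of $U'$ given $(Q^\theta,A^\theta,U,W_\theta)$, evaluated at $(Q^{(j)},A^{(j)},U,W_\theta)$.

The tuple $(Q^{(j)},A^{(j)},U,W_\theta,V^{(j)})$ has the law of $(Q^\theta,A^\theta,U,W_\theta,U')$. Its last entry is independent of $W$ given the first four. Therefore
$$\sum_nH(A_n^{(j)}\mid Q^{(j)},U,V^{(j)})=d(U'), \tag{7}$$
$$I(V^{(j)};W\mid Q^{(j)},U,W_\theta)=I(U';A^\theta\mid Q^\theta,U,W_\theta)=:\gamma. \tag{8}$$
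Write $\mathbf Q=(Q^{(j)})_j$, $\mathbf A_n=(A_n^{(j)})_j$ and $V=(Q^{(j)},V^{(j)})_j$.

*Step 1: repeated answers are almost independent.* Let $B_j=(Q^{(i)},A^{(i)})_{i<j}$. Then $I(B_j;W\mid U)\le rd$. Applying (5) to $B_j$ gives
$$pr^2\,[d(U)-d(U,B_j)]\le rd+1.$$
By the chain rule, and since conditioning reduces entropy,
$$p\sum_nH(\mathbf A_n\mid\mathbf Q,U)\ge p\sum_{j=1}^rd(U,B_j)\ge pr\,d(U)-(d+1). \tag{9}$$

*Step 2: $V$ reveals much about the individual servers.* The queries are independent of $(W,U)$, and $\mathbf A_n$ is a function of $(\mathbf Q,S_n)$. Hence
$$I(V;S_n\mid U)\ge I(V;\mathbf A_n\mid\mathbf Q,U)\ge H(\mathbf A_n\mid\mathbf Q,U)-\sum_jH(A_n^{(j)}\mid Q^{(j)},U,V^{(j)}).$$
Summing over $n$ and using (7) and (9), we get
$$p\,[\sigma(U)-\sigma(U,V)]\ge pr\,[d(U)-d(U')]-(d+1). \tag{10}$$

*Step 3: the requested file is paid for only once.* The pairs $(Q^{(j)},V^{(j)})$ are independent given $(W,U)$. By (8),
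$$I(V;W\mid U)\le H(W_\theta)+\sum_jI(Q^{(j)},V^{(j)};W\mid U,W_\theta)\le1+r\gamma. \tag{11}$$
Substitute (10) and (11) into (5) and divide by $r$. $\blacksquare$

### 3.2 Proof of Proposition 5

Let $p_i=i/J$. The observation $U_0$ is trivially $0$-stable. For $i=1,\dots,J$, choose a $p_i$-stable refinement $U_i$ of $U_{i-1}$ satisfying (6). Finally let $U_{J+1}=(U_J,W)$, so that $d(U_{J+1})=0$. For $0\le i\le J$, define
$$\ell_i=\frac1MI(U_{i+1};W\mid U_i),\qquad d_i=d(U_i)-d(U_{i+1}).$$
These numbers are nonnegative, with $\sum_i\ell_i=\ell$ and $\sum_id_i=d$.

*Storage.* Summing (6) and using $r^2/M\le1/J$ gives
$$\sum_{i<J}\frac{\ell_i}{p_{i+1}}\le\frac{\sigma(U_0)}M\le s+\frac dJ. \tag{12}$$

*Download.* Fix $0\le k\le J$. Apply Lemma 6 to $(U_i,U_{i+1})$ and sum over $k\le i\le J$. The mutual informations telescope, giving
$$\sum_{i\ge k}p_id_i\le H(A^\theta\mid Q^\theta,U_k,W_\theta)+\frac{(J+1)(d+3)}r.$$
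Also,
$$
\begin{aligned}
H(A^\theta\mid Q^\theta,U_k,W_\theta)&=H(A^\theta\mid Q^\theta,U_k)-I(W_\theta;A^\theta\mid Q^\theta,U_k)\\
&\le d(U_k)-H(W_\theta\mid U_k)+H(W_\theta\mid Q^\theta,A^\theta,U_0).
\end{aligned}
$$
Average over $\theta$, and use $\sum_\theta H(W_\theta\mid U_k)\ge H(W\mid U_k)=M\sum_{i\ge k}\ell_i$. With $\eta=(J+1)(d+3)/r+\varepsilon$, we obtain
$$\sum_{i\ge k}\ell_i\le\sum_{i\ge k}(1-p_i)d_i+\eta. \tag{13}$$

Taking $k=J$ shows that $\ell_J\le\eta$. For $k<J$, drop $\ell_J$ from the left of (13) and multiply by $w_k-w_{k-1}$, where $w_k=1/(1-p_k)$ and $w_{-1}=0$. These multipliers are positive and sum to $J$. Adding the resulting inequalities gives
$$\sum_{i<J}\frac{\ell_i}{1-p_i}\le d+J\eta. \tag{14}$$

*Combination.* By Cauchy–Schwarz,
$$\frac{t^2}{p_{i+1}}+\frac{(1-t)^2}{1-p_i}\ge\frac1{p_{i+1}+1-p_i}\ge1-\frac1J.$$
Multiply by $\ell_i$ and sum over $i<J$. Using (12), (14), $\ell\le1$ and $\ell_J\le\eta$, we find
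$$\ell\le t^2s+(1-t)^2d+\frac{d+1}J+(J+1)\eta.$$
Finally, $(J+1)\eta\le4(d+3)/J+2J\varepsilon$. $\blacksquare$

## 4. Proof of Theorem 1

Partition $[N]$ into sets $\mathcal X,\mathcal T,\mathcal A$ of sizes $X,T-1,N'$.

We may write $S$ as a function of $(W,S_{\mathcal X},\Gamma)$, where $\Gamma$ is independent of $(W,S_{\mathcal X})$ and of the queries. To do so, let $\Gamma$ list one independent sample from each conditional law of $S$ given $(W,S_{\mathcal X})$. By security, $W$ is independent of $(S_{\mathcal X},\Gamma)$.

Fix a value $q$ of $Q^\theta_{\mathcal T}$. Its probability does not depend on $\theta$. Condition each $Q^\theta$ on this value, and put
$$U_0=\big(S_{\mathcal X},\ \Gamma,\ (f_n(q_n,S_n))_{n\in\mathcal T}\big).$$
By $T$-privacy, the conditional law of each $Q_n^\theta$, $n\in\mathcal A$, does not depend on $\theta$. So Proposition 5 applies to the servers in $\mathcal A$.

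Average its parameters over $q$ and over a uniformly random partition. The answers in $U_0$ have average entropy at most $\beta$. Moreover, $(Q^\theta,U_0)$ determines every answer outside $\mathcal A$. Hence
$$\mathbb E\ell\ge1-\frac\beta M,\qquad \mathbb Es\le\frac{N'}N\alpha,\qquad \mathbb Ed\le\frac{N'}N\beta,\qquad \mathbb E\varepsilon\le\delta.$$
The conclusion of Proposition 5 is linear in these parameters, and $\beta/M\le\beta/J$. This proves (3).

For an achievable pair, take $t=\rho/(\rho+R)$. Pass to the limit along the sequence of schemes with $J$ fixed, and then let $J\to\infty$. This gives $1\le (N'/N)/(\rho+R)$, the sum bound.

For the other bound, repeat the construction of $U_0$ with $|\mathcal T|=T$ and $|\mathcal A|=N'-1$. For each $q$,
$$H(W\mid U_0)\le\min\Big\{H(S_{\mathcal A}),\ \sum_\theta H(A^\theta_{\mathcal A}\mid Q^\theta)\Big\}+\sum_\theta H(W_\theta\mid Q^\theta,A^\theta).$$
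Indeed, given $(Q^\theta,U_0)$, either $S_{\mathcal A}$ or $A_{\mathcal A}^\theta$ determines all the answers. Averaging gives
$$1-\frac\beta M\le\frac{N'-1}N\min(\alpha,\beta)+\delta,$$
which completes (2). $\blacksquare$

**Remark (graph-based storage).** In the model of [1], fix one message set. The shares of the other sets are independent of it and can be treated as server coins. So (3) applies to each message set on the servers that hold it. It also applies to private linear computation, which contains retrieval as a special case.

## 5. Optimal codes: proof of Theorem 3

Let $\Lambda$ be the set of numbers $\lambda$ such that $\lambda I$ is a sum of $N$ orthogonal projections on some $\mathbb R^k$, $k\ge1$. We will turn each such decomposition into a PIR scheme.

### 5.1 Sums of projections

Suppose $\sum_n\Pi_n=\lambda I_k$ with $\lambda>1$. Put $r_n=\operatorname{rank}\Pi_n$ and $k'=(\lambda-1)k$. Taking traces gives $\sum_nr_n=k+k'$.

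Choose $r_n\times k$ matrices $G_n$ with $G_n^\top G_n=\Pi_n/\lambda$ and $G_nG_n^\top=I/\lambda$. Stacked vertically, they form a matrix $G$ with orthonormal columns. Complete it to an orthogonal matrix $[G\ H]$, and let $H_n$ be the corresponding $r_n\times k'$ blocks of $H$. Then
$$H_nH_n^\top=I/\lambda^*,\qquad \sum_nH_n^\top H_n=I_{k'},\qquad \sum_nH_n^\top G_n=0. \tag{15}$$

The following lemma is due to Kruglyak, Rabanovich and Samoilenko [20]. We include a proof, whose middle step is a form of "spectral tetris" [21].

**Lemma 7.** The set $\Lambda$ contains every $a_j$, every $a_j^*$, and every rational number in $(\lambda_-,\lambda_+)$.

*Proof.* Replacing $\Pi_n$ by $I-\Pi_n$ shows that $\Lambda$ is closed under $\lambda\mapsto N-\lambda$. The projections $\lambda^*H_n^\top H_n$ show that it is closed under $\lambda\mapsto\lambda^*$ for $\lambda>1$. It contains $a_0=N$ and $a_1=N-1$, and hence all $a_j$ and $a_j^*$. For $N=4$ the open interval is empty, so assume $N\ge5$.

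Let $b\in[0,1]$ be rational, and choose an even $k\ge4$ with $kb\in\mathbb Z$. For $i\in\mathbb Z/k\mathbb Z$, put
$$x_i=\lceil ib\rceil-ib,\qquad v_i^\pm=\sqrt{1-x_i/2}\;e_{i-1}\pm\sqrt{x_i/2}\;e_i.$$
For a fixed sign and a fixed parity of $i$, these vectors are orthonormal. The four projections onto their spans sum to $\operatorname{diag}(2+x_i-x_{i+1})$. Since $b+x_{i+1}-x_i\in\{0,1\}$, a fifth, diagonal projection brings the sum to $(2+b)I$. Adding zero or identity projections gives all rationals in $[2,N-2]$.

Now suppose $\Lambda$ contains the rationals in $[2,x]$, where $N-2\le x<\lambda_+$. By the two symmetries it contains those in $[x^*,x]$, and then those in $[2,N-x^*]$. The iterates of $x\mapsto N-x^*$, starting from $N-2$, increase to $\lambda_+$. $\blacksquare$

### 5.2 From projections to retrieval

We use a standard theorem on noncommutative rank; see [22, §1] for the statement and its history.

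> Let $F_1,\dots,F_h$ be complex square matrices of equal size. Suppose that $\dim Y'\ge\dim Y$ whenever $Y,Y'$ are subspaces with $F_iY\subseteq Y'$ for all $i$. Then $\sum_iB_i\otimes F_i$ is invertible for some $g\ge1$ and some complex $g\times g$ matrices $B_i$.

**Lemma 8.** If $\lambda\in\Lambda$ and $\lambda>1$, then for every $M$ there is a zero-error linear scheme that stores $\lambda$ symbols per database symbol and downloads $\lambda^*$ symbols per retrieved symbol.

*Proof.* Put $E_n=H_n^\top G_n$. By (15),
$$\sum_nE_n=0,\qquad \sum_nE_n^\top E_n=I_k/\lambda^*,\qquad \sum_nE_nE_n^\top=I_{k'}/\lambda.$$
Let $F$ range over the square matrices $e_{ab}\otimes E_n$, where the $e_{ab}$ are the $k\times k'$ matrix units. Then
$$\sum_FF^\top F=\sum_FFF^\top=cI,\qquad c=k/\lambda^*=k'/\lambda.$$
Suppose $FY\subseteq Y'$ for all $F$, and let $P,P'$ be the orthogonal projections onto $Y,Y'$. In the Frobenius norm,
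$$c\dim Y=\sum_F\|FP\|^2=\sum_F\|P'FP\|^2\le\sum_F\|P'F\|^2=c\dim Y'.$$
The quoted theorem therefore gives $gk\times gk'$ matrices $C_n$ such that $\Delta=\sum_nC_n\otimes E_n$ is invertible.

Consider the subring of $\mathbb C$ generated by $1/\det\Delta$ and the entries of all $G_n,H_n,C_n$. It is finitely generated over $\mathbb Z$, so its quotient by a maximal ideal is a finite field $\mathbb F$. Over $\mathbb F$ we still have $\sum_nE_n=0$, and $\Delta$ is still invertible. The scheme is as follows.

* **Storage.** File $m$ is a vector $w_m\in\mathbb F^{gk'}\otimes\mathbb F^k$. Server $n$ stores $(I\otimes G_n)w_m$ for every $m$.
* **Queries.** The user draws independent uniform matrices $Z_m\in\mathbb F^{gk\times gk'}$. Server $n$ receives $Q_{n,m}=Z_m+\mathbf 1_{m=\theta}C_n$ for all $m$. This tuple is uniform, so the scheme is private.
* **Answers.** Server $n$ computes $A_n=\sum_m(Q_{n,m}\otimes G_n)w_m$ from its storage.
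* **Decoding.** The user computes
$$\sum_n(I\otimes H_n^\top)A_n=\sum_m\Big(Z_m\otimes\sum_nE_n\Big)w_m+\Delta w_\theta=\Delta w_\theta$$
and inverts $\Delta$.

A file has $gkk'$ symbols. The servers store $gk'(k+k')$ symbols per file and return $gk(k+k')$ symbols. The ratios are $\lambda$ and $\lambda^*$. $\blacksquare$

The numbers in Lemma 7 are dense in $\Sigma_N$, and a positive limit of achievable pairs is achievable. Together with Theorem 1, this proves Theorem 3.

## 6. Linear schemes: proof of Theorem 4

For achievability, split each file into parts and apply a scheme from Lemma 8 to each part. Finitely many such schemes can be reduced to one finite field by using the ring generated by all their entries and inverse determinants. Limits give the whole convex hull.

For the converse, we show that linear storage admits only certain layer rates.

### 6.1 Possible slopes

A **system** is a nonzero finite-dimensional vector space $\Omega$ with subspaces $S_1,\dots,S_N$. Its **slope** is $\lambda=\sum_n\dim S_n/\dim\Omega$. It is **semistable** if
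$$\sum_n\dim(S_n\cap V)\le\lambda\dim V\quad\text{for every subspace }V\subseteq\Omega.$$
The next proof uses the classical reflections of Bernstein, Gelfand and Ponomarev [23].

**Lemma 9.** Over any field, the slope of a semistable system lies in $\Sigma_N\cup\{0,1\}$.

*Proof.* Take a semistable system of slope $\lambda$. In the dual space,
$$\dim(S_n^\perp\cap V^\perp)=\dim V^\perp-\dim S_n+\dim(S_n\cap V).$$
Summing over $n$ shows that the annihilators form a semistable system of slope $N-\lambda$.

Suppose $\lambda>1$. Let $Z$ be the kernel of the sum map $\bigoplus_nS_n\to\Omega$, with coordinate maps $\pi_n:Z\to S_n$. For a subspace $Y\subseteq Z$, put $y=\sum_n\dim\pi_nY$ and $V=\sum_n\pi_nY$. Then
$$y\le\lambda\dim V\le\lambda(y-\dim Y),$$
so $y\ge\lambda^*\dim Y$. Equality holds for $Y=Z$, because $y\le\lambda\dim\Omega\le\lambda^*\dim Z$. Since $\sum_n\dim(Y\cap\ker\pi_n)=N\dim Y-y$, the subspaces $\ker\pi_n$ of $Z$ form a semistable system of slope $N-\lambda^*$.

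Thus the set of semistable slopes is closed under $\lambda\mapsto N-\lambda$ and, for $\lambda>1$, under $\lambda\mapsto\lambda^*$.

The complement of $\Sigma_N\cup\{0,1\}$ in $[0,N]$ consists of the intervals $I_j=(a_{j+1},a_j)$ and $N-I_j$. No slope lies in $N-I_0=(0,1)$, as one sees by taking $V=S_n\ne0$. None lies in $N-I_1=(1,N^*)$, since then $\lambda^*>N$. Finally, $\lambda\mapsto\lambda^*$ maps $N-I_{j+2}$ onto $I_j$. Induction excludes every interval. $\blacksquare$

For any system, consider the convex piecewise linear function
$$\Phi(p)=\max_V\Big[p\sum_n\dim(S_n\cap V)-\dim V\Big].$$
The expression in brackets is supermodular in $V$, so its maximizers are closed under sums and intersections. At a breakpoint $p>0$ there are therefore maximizers $V_1\subsetneq V_2$. By maximality, the images of the $S_n\cap V_2$ in $V_2/V_1$ form a semistable system of slope $1/p$. Hence $\Phi$ is affine on each component of $[0,1]\setminus\mathcal P$, where
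$$\mathcal P=\{0,1\}\cup\{1/\lambda:\lambda\in\Sigma_N\}.$$

### 6.2 The converse

Identify a linear function of $W$ with the subspace of linear forms it reveals. Entropy is then proportional to dimension.

Repeat Section 3 with $U_0=0$, using only linear observations and requiring (5) only for linear $V$. By averaging, (5) also holds when $V$ consists of a random linear map, chosen independently of $W$, together with its value. In Lemma 6, replace the conditional copy by the subspace
$$V^{(j)}=U'\cap(U+W_\theta+A^{(j)}).$$
It contains $U$ and satisfies $A_n^{(j)}\cap V^{(j)}=A_n^{(j)}\cap U'$, which gives (7). The modular law gives
$$V^{(j)}+W_\theta=(U'+W_\theta)\cap(U+W_\theta+A^{(j)}),$$
which gives (8). The rest of the proof is unchanged. Thus (12), (14) and $\ell_J\le\eta$ hold with $(\ell,s,d,\varepsilon)=(1,\alpha,\beta,\delta)$.

Suppose $[p_i,p_{i+1}]$ lies in a component $(u,v)$ of $[0,1]\setminus\mathcal P$. Form $\Phi$ for the storage system modulo $U_i$, in units of one file. We have $\Phi(u)\ge0$, and stability gives $\Phi(p_i)\le1$. Since $\Phi$ is affine on $[u,v]$,
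$$\Phi(v)\le c:=\frac{v-u}{p_i-u}.$$
Put $y=\sum_nI(U_{i+1};S_n\mid U_i)$. Then $vy\le M\ell_i+c$, while (6) gives $M\ell_i\le p_{i+1}(y+r^2\beta)$. Therefore
$$(1-p_{i+1}/v)\,M\ell_i\le c+r^2\beta. \tag{16}$$

Take a sequence of linear schemes achieving $(\rho,R)$. For fixed $J$, pass to a subsequence on which every $\ell_i$ converges. Let $\mu_J$ put mass $\lim\ell_i$ at $p_i$ for each $i<J$. Its total mass is $1-O(J^{-2})$. By (16), it is supported within distance $1/J$ of $\mathcal P$. By (12) and (14),
$$\int\frac{d\mu_J}{p+1/J}\le\frac1\rho+O(1/J),\qquad \int\frac{d\mu_J}{1-p}\le\frac1R+O(1/J).$$

A subsequence of the $\mu_J$ converges weakly to a probability measure $\mu$ on $\mathcal P$. Test against $1/(p+\xi)$ and $1/(1-p+\xi)$, and let $\xi\downarrow0$. This gives
$$\int\frac{d\mu}p\le\frac1\rho,\qquad \int\frac{d\mu}{1-p}\le\frac1R.$$
In particular, $\mu$ has no mass at $0$ or $1$. With $\lambda=1/p$, the two integrals are the coordinates of an average of points $(\lambda,\lambda^*)$ with $\lambda\in\Sigma_N$. This set of points is compact, so the average lies in its convex hull. $\blacksquare$

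## 7. What remains open

For $X=0$, $T=1$ and $N\ge4$, Theorems 1 and 3 determine the unrestricted tradeoff except inside the intervals
$$\rho\in(1/N,\ 1/\lambda_+)\qquad\text{and}\qquad\rho\in(1/\lambda_-,\ 1-1/N).$$
Each has length $\lambda_+^{-2}\le4/N^2$. We do not know whether nonlinear schemes can beat Theorem 4 there.

For $X+T\ge2$, we have not determined the tradeoff between consecutive storage rates $K/N$. We also do not settle the exact capacity for finite $M$, multiround protocols, or whether the graph-based capacity of [1] can always be reached with no more storage than replication.
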